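# Commutators cannot be proper powers in torsion-free C(13) groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a torsion-free group satisfying $C(13)$, and in particular $C'(1/12)$, no nontrivial commutator is a proper power. Both constants are optimal. More generally, the least possible commutator length of the $n$th power of a nontrivial element of a torsion-free $C(p)$ group is $\min(\lfloor n/2\rfloor+1,\lceil p/12\rceil)$.

## 0. Introduction

By Schützenberger's theorem [Sch59], the equation $[x,y]=z^n$ with $n\ge2$ forces $z=1$ in a free group. Duncan and Howie [DH91] proved that the $n$th power of a nontrivial element of a free group has commutator length at least $\lfloor n/2\rfloor+1$, and Culler's examples [Cu81] attain this bound. For free products, see [CER94], [Ch18], [IK18] and [BK22].

Frenkel and Klyachko [FK12] extended Schützenberger's theorem to torsion-free $C'(\lambda)$ groups with an unspecified, sufficiently small $\lambda$. The case $n=2$, in which the equation is quadratic, goes back to Schupp [Sch80] and Gu [Gu89]. We find the exact constant and remove the metric hypothesis.

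**Theorem 1.** *In a torsion-free group satisfying $C(13)$, in particular in one satisfying $C'(1/12)$, a nontrivial commutator is never a proper power. On the other hand, for every $n\ge2$, there is a torsion-free $C(12)$ group in which a nontrivial commutator is an $n$th power. For $n=2$, this group satisfies $C'(\lambda)$ for all $\lambda>1/12$.*

Here a presentation $\langle X\mid R\rangle$ may be infinite, and $R$ is a set of nonempty cyclically reduced words closed under cyclic permutations and inversion. A *piece* is a common initial segment of two different relators. Condition $C(p)$ says that no relator is a product of fewer than $p$ pieces. Condition $C'(\lambda)$ says that every piece contained in a relator $r$ is shorter than $\lambda|r|$. Thus $C'(1/p)$ implies $C(p+1)$. We put $[x,y]=xyx^{-1}y^{-1}$.

Theorem 1 comes from a statement about the equation
$$[x_1,y_1]\cdots[x_g,y_g]\,z_1^{n_1}\cdots z_s^{n_s}=1,\qquad g\ge0,\quad s\ge1,\quad n_i\ge2. \tag{1}$$

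**Theorem 2.** *Let $N=2g+s\ge2$ be the number of unknowns in (1). If a torsion-free group $G=\langle X\mid R\rangle$ satisfies $C(6N-5)$, then every solution of (1) in $G$ is the image of a solution in the free group $F(X)$. For each equation (1), this fails in some torsion-free $C(6N-6)$ group.*

**Corollary 1.** *For $n\ge2$ and $p\ge1$, the minimum of the commutator length of $z^n$, over all nontrivial elements $z$ of all torsion-free $C(p)$ groups, equals*
$$\min\bigl(\lfloor n/2\rfloor+1,\ \lceil p/12\rceil\bigr).$$

**Corollary 2.** *If $x^ly^mz^n=1$ in a torsion-free $C(13)$ group and $l,m,n\ge2$, then $x$, $y$ and $z$ lie in a cyclic subgroup.*

The proof also covers quotients of free products (Theorem 3 and Corollary 3). Torsion-freeness cannot be weakened to the absence of small torsion, even for commutators of infinite order (Section 6). Homomorphisms to small cancellation quotients are studied in much greater generality in [CFH25], under a strengthened condition and with non-explicit constants.

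The classical case $n=2$ shows where the number 13 comes from. The word $[x,y]z^2$ defines a closed surface of Euler characteristic $-1$. Roughly speaking, a solution that does not lift to the free group gives a reduced diagram on this surface with $\sigma\ge1$ cells, each having at least $p$ sides. Euler's formula gives $(p-6)\sigma\le6$, so $p\le12$.

For $n\ge3$, the closed surface is replaced by a holed torus whose boundary winds $n$ times around a circle. Two mirror-image cells meeting across this circle can be cancelled only at the price of $n-2$ new cells, so the sides of cells need not be pieces. In [FK12], the word $z$ is chosen shortest and the diagram is analysed with the car-crash lemma. We instead let $z$ be arbitrary and minimise the number of cells. Minimality gives a family of inequalities (Section 3), and a suitable weighted sum of them (Section 4) recovers the count for a closed surface. Pictures and the Euler characteristic count are standard tools, used for quadratic equations as in [Sch80]. The new steps are in Sections 3 and 4.

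## 1. Relator lines and weights

Let $F$ be the fundamental group of a graph of groups with trivial edge groups, and let $T$ be its Bass–Serre tree. For Theorems 1 and 2, it suffices to think of $F=F(X)$ and its Cayley tree. A *line* is a bi-infinite geodesic in $T$. A *segment* is a finite geodesic with at least one edge.

Let $\mathcal R\subset F$ be a set of hyperbolic elements closed under conjugation and inversion, and put $G=F/\langle\!\langle\mathcal R\rangle\!\rangle$. The axes of elements of $\mathcal R$ are called *relator lines*, and $|r|$ denotes the translation length of $r$. A segment of a relator line is a *piece* if it also lies on another relator line, and a *non-piece* otherwise. Subsegments of pieces are pieces.

We say that $\mathcal R$ satisfies $C^*(p)$, where $p\ge2$, if for each $r\in\mathcal R$ with axis $L$

- **(a)** the stabiliser of $L$ in $F$ is $\langle r\rangle$;
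- **(b)** no segment of $L$ of length $|r|$ is a union of fewer than $p$ pieces.

**Lemma about presentations.** *If $\langle X\mid R\rangle$ is a $C(p)$ presentation of a torsion-free group and $p\ge7$, then the set of conjugates of elements of $R$ satisfies $C^*(p)$.*

**Proof.** Suppose that two different relator lines share a segment. Starting from the beginning of this segment, they read $r_1r_1\ldots$ and $r_2r_2\ldots$ for different $r_1,r_2\in R$. Neither of $r_1,r_2$ is an initial segment of the other, because a relator is not a piece. So the label of the shared segment is a piece in the usual sense, and (b) follows.

Condition (a) says that no relator is a proper power. This is well known, and we recall the argument. Suppose that $r=u^m$ with $m\ge2$. Then $u=1$ in $G$. By the non-metric Greendlinger lemma (see [MW02, Theorem 9.4]), the cyclic word $u$ has a subword $v$ such that $vq\in R$, where $q$ is a product of at most three pieces. The word $v$ also begins a cyclic permutation $r_1$ of $r$. If $r_1\ne vq$, then $v$ is a piece. If $r_1=vq$, then $q$ contains a second copy of $v$. In both cases $vq$ is a product of at most six pieces, a contradiction. ∎

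From now on, $\mathcal R$ satisfies $C^*(p)$. The next lemma turns this into a metric condition. It is a form of a standard fact on covering a circle by arcs (compare [BOR80]).

**Lemma about weights.** *One can assign an $F$-invariant weight $\mu(L,e)\ge0$ to each pair consisting of a relator line $L$ and an edge $e\subset L$ so that, on the axis of any $r\in\mathcal R$, every piece has total weight at most $1$ and every segment of length $|r|$ has total weight greater than $p-1$.*

**Proof.** By (a), it suffices to define $\langle r\rangle$-invariant weights on one line $L$ from each orbit. Number the edges of $L$ consecutively by integers, and put $\ell=|r|$. If some edge is not a piece, give weight $p$ to it and its $\langle r\rangle$-translates, and weight $0$ to the other edges.

Otherwise, let $\varphi(i)$ be the least $j>i$ such that the edges $i,\dots,j$ form a non-piece. It exists by (b), and $\varphi(i+\ell)=\varphi(i)+\ell$. The induced self-map of $\mathbb Z/\ell\mathbb Z$ has a periodic point. Hence there are positive integers $k,q$ and an increasing sequence $(i_j)_{j\in\mathbb Z}$ with
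$$i_{j+1}=\varphi(i_j),\qquad i_{j+k}=i_j+q\ell .$$
Give the edge $i$ weight $1/q$ times the number of terms of this sequence among $i,\ i+\ell,\ \dots,\ i+(q-1)\ell$. These weights are $\ell$-periodic, and a period has weight $k/q$.

A piece contains at most one term of the sequence, and so does each of its $\langle r\rangle$-translates. Thus a piece has weight at most $1$.

The edges $i_j,\dots,i_{j+p-1}-1$ form a union of $p-1$ pieces, so $i_{j+p-1}-i_j<\ell$ by (b). Summing over $j=1,\dots,k$ gives $(p-1)q\ell<k\ell$, that is, $k/q>p-1$. ∎

The $F$-orbit $\tau$ of a pair $(L,e)$, where $L$ is a relator line and $e\subset L$, is called a *type*. We write $\mu(\tau)=\mu(L,e)$. By (a), any $|r|$ consecutive edges of the axis of $r$ have pairwise different types.

## 2. Pictures and ribbons

Realise $F$ as the fundamental group of a graph of spaces $K$, consisting of connected CW complexes (*vertex spaces*) joined by edges. For $F=F(X)$, take a bouquet of circles. Collapsing the lifts of the vertex spaces maps the universal cover $\widetilde K$ onto $T$.

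A loop in $K$ is *tight* if it lies in a vertex space, or if its lift projects onto a line in $T$ and passes through each edge of this line once, at constant speed. Every loop is freely homotopic to a tight one. For each orbit of relator lines, fix a tight loop representing the corresponding relator. We call these loops and their reverses *relator loops*. Attaching a 2-cell along each chosen loop gives a complex $P$ with $\pi_1(P)=G$.

Let $S$ be a compact connected surface, and let $C$ be a finite disjoint union of circles. Let $Y$ be obtained by gluing $S$ to $C$ along a covering map $\partial S\to C$.

A *picture* of a homomorphism $\psi\colon\pi_1(Y)\to G$ consists of finitely many disjoint closed discs in the interior of $S$, called *cells*, and a map $f\colon Y_0\to K$, where $Y_0$ is $Y$ without the interiors of the cells. We require that

- the boundary of each cell is mapped to a loop freely homotopic to a relator loop;
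- the resulting homomorphism $\pi_1(Y)\to G$ is $\psi$, up to conjugation.

Pictures exist: take a CW structure on $Y$ with $C$ in the 1-skeleton, define $f$ on the 1-skeleton, and apply van Kampen's lemma to each face. A picture without cells gives a lift of $\psi$ to $F$.

For the rest of this section and in Section 3, we fix a picture of $\psi$ with the least possible number $\sigma$ of cells, and assume that $\sigma\ge1$.

The boundaries of cells and the circles of $C$ are called *contours*. After a homotopy of $f$, we may assume that the boundaries of cells are mapped by relator loops, the circles of $C$ are mapped by tight loops, and $f$ is transverse to the midpoints of the edges of $K$. Points of contours mapped to midpoints are called *stations*.

Let $S_0$ be $S$ without the interiors of the cells. The preimage of the midpoints in $S_0$ consists of *arcs* and closed curves, and we ignore the closed curves. In $Y_0$, the arcs form a finite graph $\Lambda$ whose vertices are the stations. By transversality, we may assume that $\Lambda$ has a neighbourhood $\Lambda\times[0,1]$ with the following property. On each component, $f$ is the projection onto $[0,1]$ followed by a fixed parametrisation of a small interval around the midpoint of an edge of $K$.

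Lifting the contour through a station gives a line $A\subset T$ with a marked edge $e$. The pair $(A,e)$ is defined up to the action of $F$, and we call it the *pair of the station*. For a station on a cell, $A$ is a relator line, so the station has a type. The stations on one cell have pairwise different types, and their total weight is greater than $p-1$.

Cut $S_0$ along the arcs, and call the components *regions*. Each arc has two sides. Let $d(\Delta)$ be the number of sides of arcs in the boundary of a region $\Delta$. We have $d(\Delta)\ge1$, since $S_0$ is connected and contains an arc. No region is a disc with $d(\Delta)=1$. Indeed, lifting $f$ on such a disc would give a contour returning to the same midpoint in $T$, contrary to tightness.

A disc with $d(\Delta)=2$ is a *bigon*. A *ribbon* is a maximal chain of arcs in which consecutive arcs are separated by a bigon. Each arc belongs to exactly one ribbon. A ribbon is either *closed* (the chain is cyclic) or *open*. An open ribbon has exactly two sides of arcs facing regions other than bigons.

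The arcs $\alpha_1,\dots,\alpha_k$ of an open ribbon and the bigons between them form a rectangle (just an arc if $k=1$). Lift $f$ on this rectangle to $\widetilde K$. The two sides running along contours extend to lifts of these contours, which give lines $A,B\subset T$. The arc $\alpha_i$ goes to the midpoint of an edge $e_i$. Thus

> *the edges $e_1,\dots,e_k$ form a segment of $A\cap B$, and the pairs of the ends of $\alpha_i$ are $(A,e_i)$ and $(B,e_i)$.*

For a closed ribbon, apply the same construction to the universal cover of the corresponding annulus or Möbius band. It gives $A=B$.

**Lemma about ribbons.** *There are at most $3\sigma-3\chi(S)$ open ribbons.*

**Proof.** If there are $E$ arcs, then $\sum_\Delta d(\Delta)=2E$ and $\sum_\Delta\chi(\Delta)=\chi(S)-\sigma+E$. Therefore
$$\sum_\Delta\bigl(3d(\Delta)-6\chi(\Delta)\bigr)=6\sigma-6\chi(S).$$
A bigon contributes $0$. Any other region is a disc with $d(\Delta)\ge3$ or has $\chi(\Delta)\le0$, so it contributes at least $d(\Delta)$. The sum of $d(\Delta)$ over these regions is twice the number of open ribbons. ∎

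## 3. Pushing across a relator

The following lemma replaces the cancellation of mirror-image cells.

**Lemma about cuts.** *Let $\tau$ be the type of $(L,e)$, and let $\bar e$ be the image of $e$ in $K$. Let $U$ be a set of stations mapped to the midpoint of $\bar e$. Suppose that a station on a cell belongs to $U$ if and only if it has type $\tau$. Then the number of cells having a station of type $\tau$ is at most the number of arcs having exactly one end in $U$.*

**Proof.** Let $\varepsilon\colon[0,1]\to\bar e$ be the small interval around the midpoint. The type $\tau$ singles out one passage of one relator loop through $\varepsilon$. Write this loop, reversed if necessary, as $\varepsilon\delta^{-1}$. The corresponding 2-cell of $P$ gives a homotopy $H_\xi$, $0\le\xi\le1$, from $\varepsilon$ to $\delta$ with fixed endpoints. Choose it so that one disc inside the square of the homotopy is mapped onto the 2-cell by its characteristic map, and the rest of the square is mapped to $K$.

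Let $\Lambda'$ be the part of $\Lambda$ mapped to the midpoint of $\bar e$. Define $h\colon\Lambda'\to[0,1]$ to be $1$ on $U$, $0$ at the other stations, and linear on arcs. Define $f'\colon Y_0\to P$ by
$$f'(y,\theta)=H_{h(y)}(\theta)\quad\text{on }\Lambda'\times[0,1],\qquad f'=f\quad\text{elsewhere}.$$
Multiplying $h$ by a parameter running from $0$ to $1$ shows that $f'$ is homotopic to $f$ in $P$.

The map $f'$ takes values in $K$, except on one disc in $\alpha\times[0,1]$ for each arc $\alpha$ with exactly one end in $U$. Declare these discs to be new cells.

An old cell without a station of type $\tau$ is unaffected. An old cell with a station of type $\tau$ has exactly one station in $U$. Its boundary is now mapped to the loop $\delta\delta^{-1}$, which is contractible in $K$. Extend $f'$ over this cell by a map to $K$, and remove it from the list of cells.

Since $\pi_1(Y_0)\to\pi_1(Y)$ is surjective, the result is a picture of the same homomorphism. By minimality, we have added at least as many cells as we have removed. ∎

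## 4. Where do colours change?

We need sets $U$ that cut few arcs. They are chosen by a rule depending only on the pair of a station.

Let $e$ be an edge of an arbitrary line $A$, and orient $A$. A relator line $L$ is a *colour* of $(A,e)$ if $A\cap L$ contains two non-pieces $J^-$ and $J^+$ such that $e$ is the last edge of $J^-$ and the first edge of $J^+$. We always take $J^-$ and $J^+$ as short as possible, and call $J=J^-\cup J^+$ the *witness*. The notion of colour is $F$-equivariant and does not depend on the orientation. By (b), if $L$ is a relator line and $e\subset L$, then $(L,e)$ has colour $L$.

**Lemma about uniqueness of colour.** *Suppose that $(A,e)$ has colour $L$. If $L'$ is a relator line and $A\cap L'$ contains a non-piece $J'$ passing through $e$, then $L'=L$. In particular, $(A,e)$ has only one colour.*

**Proof.** The witness $J$ and the segment $J'$ both lie on $A$ and contain $e$. Either $J'\subseteq J$, or $J'$ contains $J^-$ or $J^+$. In each case $L\cap L'$ contains a non-piece, so $L=L'$. ∎

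Let $I$ be a common segment of two lines $A$ and $B$. A *conflict* is a pair $(L,e)$, where $e$ is an edge of $I$ and $L$ is the colour of exactly one of $(A,e)$ and $(B,e)$. We say that the conflict *comes from* $A$ or from $B$ accordingly. Its weight is $\mu(L,e)$.

**Lemma about conflicts.** *The total weight of the conflicts on $I$ is at most $2$.*

**Proof.** Orient $I$ from left to right, and orient $A$ and $B$ compatibly. The witness of a conflict is not contained in $I$, for otherwise $L$ would be the colour of both pairs. Call a conflict *right* if $J^+\not\subseteq I$, and *left* if $J^-\not\subseteq I$. Every conflict is right or left, or both.

**I.** *All right conflicts have the same relator line, and all left conflicts have the same relator line.*

Take the leftmost right conflict $(L,e)$, if there is one. The part of $I$ from $e$ to the right end is a proper initial segment of $J^+$. By the minimality of $J^+$, it is a piece of $L$. It contains the edges of all right conflicts, so their total weight is at most $1$. The same holds for left conflicts.

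**II.** *There are two right conflicts $(L,e)$ and $(L',e')$ with $L\ne L'$.* (The case of two left conflicts is symmetric.)

Let $J$ and $J'$ be their witnesses. Both $J\cap I$ and $J'\cap I$ reach the right end of $I$, so one contains the other. Say $J\cap I\subseteq J'\cap I$. Then $J'$ passes through $e$. By the uniqueness of colour, the two conflicts come from different lines, say the first from $A$ and the second from $B$.

The non-piece $J^-\subset L$ does not lie on $L'$. Since $J\cap I\subseteq J'\subset L'$, it follows that $J^-\not\subseteq I$. So $J$ extends beyond both ends of $I$. Hence $I\subseteq J$, and therefore $I\subseteq J'$. Thus $I\subseteq L\cap L'$ is a piece.

The non-pieces $J\subset A$ and $J'\subset B$ pass through every edge of $I$. By the uniqueness of colour, all conflicts coming from $A$ have relator line $L$, and all conflicts coming from $B$ have relator line $L'$. Their total weight is at most the weight of $I$ on $L$ plus the weight of $I$ on $L'$, which is at most $2$. ∎

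## 5. The lifting theorem and its consequences

**Theorem 3.** *Let $Y$ be obtained from a compact connected surface $S$ as in Section 2. Suppose that $\mathcal R$ satisfies $C^*(p)$, where $p\ge7$ and $p\ge7-6\chi(S)$. Then every homomorphism $\pi_1(Y)\to G$ lifts to $F$.*

**Proof.** Suppose that a picture with the least number of cells has $\sigma\ge1$ cells. For a type $\tau$, let $U_\tau$ be the set of stations whose pair $(A,e)$ has a colour $L$ with $(L,e)$ of type $\tau$.

A station on a cell has its own relator line as its only colour. So $U_\tau$ satisfies the hypothesis of the lemma about cuts. Let $m_\tau$ be the number of cells having a station of type $\tau$, and let $c_\tau$ be the number of arcs with exactly one end in $U_\tau$. Then $m_\tau\le c_\tau$. The stations on each cell have total weight greater than $p-1$, whence
$$(p-1)\sigma<\sum_\tau\mu(\tau)m_\tau\le\sum_\tau\mu(\tau)c_\tau .$$

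We estimate the last sum ribbon by ribbon. A closed ribbon contributes nothing, because the two ends of each of its arcs have the same pair. In an open ribbon, an arc $\alpha_i$ with exactly one end in $U_\tau$ gives a conflict $(L,e_i)$ of type $\tau$ on the segment $e_1\cdots e_k\subset A\cap B$. Different pairs $(\alpha_i,\tau)$ give different conflicts. By the lemma about conflicts, the ribbon contributes at most $2$.

The lemma about ribbons now gives $(p-1)\sigma<6\sigma-6\chi(S)$. Therefore
$$p-7\le(p-7)\sigma<-6\chi(S),$$
contrary to the hypothesis. ∎

**Proof of the positive assertions of Theorems 1 and 2.** Let $S$ be the orientable surface of genus $g$ with $s$ boundary components. Let its $i$th boundary component cover the $i$th circle of $C$ with degree $n_i$. Then $\pi_1(Y)$ is the one-relator group $\Gamma$ defined by (1), and homomorphisms from $\Gamma$ are solutions of (1). We have $\chi(S)=2-N$, so $7-6\chi(S)=6N-5\ge7$. The lemma about presentations and Theorem 3 give the first assertion of Theorem 2.

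For $g=s=1$, we have $6N-5=13$. So an equality $[x,y]=z^n$ with $n\ge2$ in a torsion-free $C(13)$ group lifts to the free group. There $z=1$ by [Sch59]. This proves the first assertion of Theorem 1. ∎

**Proof of Corollaries 1 and 2.** Let $z\ne1$ be an element of a torsion-free $C(p)$ group, and suppose that $z^n$ is a product of $g<\lceil p/12\rceil$ commutators. Then $g\ge1$ and $p\ge12g+1$. By Theorem 2 with $N=2g+1$, the equality lifts to a free group, so $g\ge\lfloor n/2\rfloor+1$ by [DH91]. This is the lower bound in Corollary 1.

For the upper bound, a free group satisfies $C(p)$ for every $p$, and $[a,b]^n$ is a product of $\lfloor n/2\rfloor+1$ commutators [Cu81]. For $g=\lceil p/12\rceil$, Section 6 gives a torsion-free $C(12g)$ group in which a nontrivial $n$th power is a product of $g$ commutators.

Corollary 2 follows from Theorem 2 with $g=0$ and $s=3$, since its conclusion holds in free groups [LSch62]. ∎

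In a free product of torsion-free groups, if $z^n$ is a product of $g$ commutators and $n\ge2g$, then $z$ is conjugate into a factor [Ch18], [IK18]. Theorem 3 transfers this to quotients.

**Corollary 3.** *Let $F=G_1*G_2$, where $G_1$ and $G_2$ are torsion-free. Let $g\ge1$, and suppose that $\mathcal R$ satisfies $C^*(12g+1)$ on the Bass–Serre tree of this free product. If $z\in G$, $n\ge2g$, and $z^n$ is a product of $g$ commutators, then $z$ is conjugate into the image of $G_1$ or $G_2$.*

## 6. Examples

### The constants are optimal

Consider the word
$$W=bcd\,b^{-1}a^{-1}c^{-1}d^{-1}a=a^{-1}\,[abc,\ d(ab)^{-1}]\,a .$$
For Theorem 1, the example is
$$\langle\, a,b,c,d,t,z\mid tWt^{-1}z^n\,\rangle , \tag{2}$$
with the relator symmetrised. We verify its properties together with those of the general example.

Given equation (1), put $m=g+s$. Since $s\ge1$ and $N\ge2$, we have $m\ge2$. Let $B_1,\dots,B_m$ be $g$ copies of $W$ in disjoint alphabets, followed by $z_1^{n_1},\dots,z_s^{n_s}$. Define
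$$V_1=B_1,\qquad V_i=u_iV_{i-1}u_i^{-1}\,v_iB_iv_i^{-1}\quad(2\le i\le m-1),\qquad r=tV_{m-1}t^{-1}B_m,$$
where $u_i$, $v_i$ and $t$ are new letters. Let $G=\langle X\mid r\rangle$, where $X$ is the set of all letters used. The word $r$ is not a proper power, so $G$ is torsion-free [LS77, Theorem IV.5.2].

The two-letter subwords of $W$ and $W^{-1}$ are pairwise distinct. In each of the words $B_i$ and $V_i$, the first letter is not inverse to the last one. It follows by induction that the two-letter subwords of the cyclic words $r$ and $r^{-1}$ are pairwise distinct, apart from repetitions of $z_i^{\pm2}$. Hence the only pieces are single letters and the powers $z_i^{\pm k}$ with $k<n_i$. So a decomposition of a relator into pieces has at least
$$8g+4(m-2)+2+2s=6N-6$$
factors, and $G$ satisfies $C(6N-6)$. If all $n_i$ equal $2$, then $|r|=6N-6$ and all pieces have length one. In this case $G$ satisfies $C'(\lambda)$ for every $\lambda>1/(6N-6)$.

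In $F(X)$, the word $r$ is a product of conjugates of $B_1,\dots,B_m$, in this order, by words in $u_i$, $v_i$ and $t$. The elements $a,\ b,\ abc,\ d(ab)^{-1}$ form a basis of $F(a,b,c,d)$. Therefore $r$ is the left-hand side of (1) evaluated at part of a basis of $F(X)$. Thus $G$ is the free product of $\Gamma$ and a free group.

If the resulting solution of (1) lifted to $F(X)$, then $\Gamma$ would embed in $F(X)$ and would be free. A one-relator group with a nontrivial relator is free only if the relator is primitive [LS77, Proposition II.5.10]. In rank at least two, the Whitehead graph of a cyclically reduced primitive word is disconnected or has a cut vertex [Wh36]. But the Whitehead graph of the left-hand side of (1) contains a cycle through all its vertices. Indeed, when all $n_i$ equal $2$, it is the link of the only vertex of a closed surface, and increasing the $n_i$ only adds parallel edges. So the solution does not lift, which completes the proof of Theorem 2.

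For $s=1$ and $n_1=n$, the image of $z_1$ in the abelianisation of $G$ has order $n$. So $z_1\ne1$, and hence $z_1^n\ne1$. This element is a product of $g$ commutators, and $G$ satisfies $C(12g)$. This completes the proofs of Corollary 1 and, with $g=1$, of Theorem 1.

### Torsion cannot be allowed

In a free product without elements of order $2$ or $3$, a commutator not conjugate into a factor is never a proper power [CER94]. For small cancellation groups, excluding small torsion is not enough.

Let $m$ be an odd prime, and let $G=\langle a,b\mid(a^2b^2)^m\rangle$. All pieces have length one, so $G$ satisfies $C'(\lambda)$ for $\lambda>1/(4m)$. Every element of finite order is conjugate to a power of $a^2b^2$ [LS77, Theorem IV.5.2], so all nontrivial torsion has order $m$. Put $c=(a^2b^2)^{(m-1)/2}$. Then $c^{-1}=ca^2b^2$, and
$$[(ab)^{-1},\,bc]=(ab)^{-1}(bca)^2(ab).$$
The homomorphism $G\to\mathbb Z/2\mathbb Z$ with $a\mapsto1$ and $b\mapsto0$ kills all torsion but not $bca$. Thus a commutator of infinite order is a square in $G$.

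### A remaining question

The constant $13$ is optimal for each exponent separately. The constant $1/12$ is optimal for $n=2$, and hence for Theorem 1 as a whole. We have not determined the best metric constant for one fixed exponent $n\ge3$. It is at least $1/12$ by Theorem 1. It is at most $(n-1)/(11n-10)$, as one sees by replacing each generator of (2) other than $z$ with a word of $n-1$ new letters.
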